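\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On similarity orbits, subfactors and the operator $u+v$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every type ${\rm II}_1$ factor $N$ with separable predual has a generator $T$ whose similarity theory reproduces the subfactor theory of $N$. Two embeddings of $N$ into a tracial von Neumann algebra $M$ are unitarily conjugate if and only if the two images of $T$ are similar. An inclusion $N\subseteq M$ is irreducible if and only if $T$ is strongly irreducible relative to $M$. If $M$ has separable predual, the von Neumann algebras generated by the operators similar to $T$ are exactly the unitary conjugates of the algebras between $N$ and $M$. For the hyperfinite factor $R$ one can take $T=u+v$, where $vu=e^{2\pi i\theta}uv$ and $\theta$ is any irrational number. As an application, the Jones indices of the subfactors of $R$ generated by the operators $x(u+v^n)x^{-1}$ are exactly the divisors of $n$, and each divisor occurs with $x$ arbitrarily close to $1$. This answers a question of Fang, Jiang, Lin and Xu.
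\end{abstract}

\section{Introduction}

Let $u$ and $v$ be unitaries with $vu=e^{2\pi i\theta}uv$, where $\theta$ is irrational. In the tracial representation they generate the hyperfinite type ${\rm II}_1$ factor $R$. Fang, Jiang, Lin and Xu \cite{FJLX} showed that $u+v$ generates $R$, that its spectrum is the closed unit disc, and that it is \emph{strongly irreducible} relative to $R$. The last property means that no idempotent in $R$ other than $0$ and $1$ commutes with it. Strongly irreducible operators play the role of Jordan blocks in similarity theory \cite{JW}.

The aim of \cite{FJLX} was to connect such operators with irreducible subfactors. One direction is immediate, since every operator similar to a strongly irreducible operator generates an irreducible subfactor. The difficulty in going further is that $W^*(T)$ is built from $T$ and $T^*$, while a similarity ignores $T^*$. For example, the unitary $u$ is similar to a generator of a subfactor of any integer index \cite[Section 10]{FJLX}. The operator $u+v^n$ generates a subfactor of index $n$, and the same section asks whether
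\[
[R:W^*(x(u+v^n)x^{-1})]=n
\]
for all invertible $x\in R$, or at least for all $x$ near $1$.

We show that, for a suitable generator, similarity retains all the information about subfactors. A \emph{tracial} von Neumann algebra is one equipped with a faithful normal tracial state $\tau$. Inclusions and embeddings are unital.

\begin{Theorem}\label{T:main}
Every type ${\rm II}_1$ factor $N$ with separable predual has a generator $T$ such that the following hold for every tracial von Neumann algebra $M$.
\begin{enumerate}
\item[(1)] Two embeddings $\pi_1,\pi_2:N\to M$ are unitarily conjugate if and only if $\pi_1(T)$ and $\pi_2(T)$ are similar in $M$.
\item[(2)] If $N\subseteq M$, the conditional expectation onto $N'\cap M$ is multiplicative on $\{T\}'\cap M$. The operator $T$ is strongly irreducible relative to $M$ if and only if $N'\cap M=\C1$.
\item[(3)] If $N\subseteq M$ and $M$ has separable predual, then
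\[
\{W^*(xTx^{-1}):x\in M\text{ invertible}\}=\{yPy^*:y\in M\text{ unitary},\ N\subseteq P\subseteq M\},
\]
where $P$ runs over von Neumann algebras. Each such $P$ equals $W^*(xTx^{-1})$ for suitable positive $x$ arbitrarily close to $1$ in norm.
\end{enumerate}
\end{Theorem}

Thus the similarity class of $T$ determines the inclusion $N\subseteq M$, as the smallest algebra generated along the orbit up to unitary conjugacy. In particular it determines the Jones index and the standard invariant. For the hyperfinite factor no special construction is needed.

\begin{Theorem}\label{T:uv}
For $N=R$ and every irrational $\theta$, the operator $T=u+v$ has properties {\rm(1)--(3)}. So does $T=uf(v)$ whenever $f\in C(\T)$ is nonnegative and its zero set is nonempty, has measure zero, and is preserved by no nontrivial rotation.
\end{Theorem}

The operators $uf(v)$ are the canonical generators, together with $v$, of the generalized irrational rotation algebras $A_{\theta,\gamma}$ of \cite{FJLX}, where $\gamma=f^2$. We classify those in Theorem~\ref{T:uv} up to similarity in any tracial von Neumann algebra, allowing different angles and unrelated pairs of unitaries. In particular, if two operators $u_1+v_1$ and $u_2+v_2$ are similar, then they are unitarily equivalent and $\theta_1=\pm\theta_2$ modulo $\Z$.

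Theorem~\ref{T:uv} also settles the question above. The indices which occur in the similarity orbit of $u+v^n$ are exactly the divisors of $n$, and all of them occur for $x$ in any neighborhood of $1$. So the answer is positive for $n=1$ and negative for every $n\ge2$.

The proofs rest on a substitute for the Fuglede--Putnam theorem. An operator commuting with $T$ need not commute with $T^*$. For the generators we use, however, the trace cannot see the difference:
\[
\tau(ab)=\tau\big(E_{N'\cap M}(a)E_{N'\cap M}(b)\big)\qquad\text{for all }a,b\in\{T\}'\cap M.
\]
For $T=uf(v)$, the pair $a,b$ defines a rotation invariant measure on $\T^2$, and a zero of $f$ forces this measure onto the diagonal. For general $N$ we encode generators of small corners of $N$ near a very flat zero of $f$. This uses the recent solution of the generator problem, stated as Theorem~\ref{T:gen}. That result also enters the inclusion $\supseteq$ in (3). It is not needed for (1) and (2) in Theorem~\ref{T:uv}, for the classification, or for the answer to the index question.

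The closest earlier work is as follows. Zhu, Fang and Shi \cite{ZFS} studied the strong irreducibility of $uf(v)$ inside $R$ and the subfactor it generates. Fang, Jiang, Ma and Shi \cite{FJMS} proved that $u^m+v^n$ is strongly irreducible in $R$. They also classified the operators $u^mf(v)$, for one fixed pair $u,v$, up to similarity inside $R$. Their proof pairs two intertwiners by the trace, and Section~4 extends that idea to bimodules, where Fourier series in $u$ are not available. In \cite[Theorem C]{FJMS} they construct one operator $uf(v)$ which is strongly irreducible in every irreducible extension of $R$ and whose similarity orbit in $R$ consists of generators. They deduce that every index of an irreducible subfactor of $R$ is realized by a strongly irreducible operator. Those two properties are the case $N=R$ of the last assertion in (2) and the case $N=M=R$ of (3). As far as we know, statements (1) and (3) were not known for any generator of any type ${\rm II}_1$ factor.

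Our results translate the problem of finding all indices of irreducible subfactors of $R$ \cite{Jo,Po22} into a similarity problem for copies of $u+v$. They do not solve that problem.

The paper is arranged as follows. Section~2 defines rigid generators and derives (1) and (2) from the definition. Section~3 proves the inclusion $\subseteq$ in (3). Section~4 shows that $uf(v)$ is rigid, and Section~5 gives the classification up to similarity. Section~6 completes the proof of Theorem~\ref{T:uv}, and Section~7 proves Theorem~\ref{T:main}. Section~8 contains the applications to the Jones index.

\section{Rigid generators of type ${\rm II}_1$ factors}

Let $N$ be a type ${\rm II}_1$ factor. An \emph{$N$-bimodule} is a Hilbert space $\cH$ with commuting normal unital left and right actions of $N$. A vector $\xi\in\cH$ is \emph{central} if $a\xi=\xi a$ for all $a\in N$. It is \emph{bounded} if there is a constant $C$ such that
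\[
\|a\xi\|\le C\|a\|_2\quad\text{and}\quad\|\xi a\|\le C\|a\|_2\qquad(a\in N).
\]
Bimodules over two different factors, and their bounded vectors, are defined in the same way. We write $\Pi$, or $\Pi_N$, for the projection onto the central vectors. The vector $\Pi\xi$ is the element of least norm in the closed convex hull of $\{w\xi w^*:w\in N\text{ unitary}\}$.

\begin{Definition}\label{D:rigid}
An operator $T\in N$ is a \emph{rigid generator} of $N$ if
\begin{equation}\label{E:rigid}
\langle\xi,\eta\rangle=\langle\Pi\xi,\Pi\eta\rangle
\end{equation}
whenever $\xi,\eta$ are bounded vectors in an $N$-bimodule with $T\xi=\xi T$ and $T^*\eta=\eta T^*$.
\end{Definition}

Corollary~\ref{C:generates} will show that such an operator does generate $N$.

\begin{Theorem}\label{T:mult}
Let $T$ be a rigid generator of $N$, let $M\supseteq N$ be tracial, and put $\Phi=E_{N'\cap M}$. Then $\Phi$ restricts to an algebra homomorphism of $\{T\}'\cap M$ onto $N'\cap M$. Moreover, $T$ is strongly irreducible relative to $M$ if and only if $N'\cap M=\C1$.
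\end{Theorem}

\begin{proof}
Every element of $M$ is a bounded vector in $L^2(M)$, and $\Pi$ agrees with $\Phi$ on $M$. Let $a,b\in\{T\}'\cap M$ and $c\in N'\cap M$. Applying \eqref{E:rigid} to $\xi=a$ and $\eta=(bc)^*$ gives
\[
\tau(abc)=\tau(\Phi(a)\Phi(b)c).
\]
Since $c$ is arbitrary, $\Phi(ab)=\Phi(a)\Phi(b)$.

Suppose that $N'\cap M=\C1$ and that $e\in\{T\}'\cap M$ is an idempotent. Then $\Phi(e)=\tau(e)1$ is an idempotent, so $\tau(e)\in\{0,1\}$. An idempotent has the same trace as its range projection, so $e=0$ or $e=1$. The converse is clear.
\end{proof}

\begin{Lemma}\label{L:conj}
Let $T$ be a rigid generator of $N$, and let $\pi_1,\pi_2$ be embeddings of $N$ into a tracial algebra $M$. Suppose that $A,B\in M$ satisfy
\[
\pi_1(T)A=A\pi_2(T),\qquad \pi_2(T)B=B\pi_1(T),\qquad E_{\pi_2(N)'\cap M}(BA)=1.
\]
Then $\pi_1$ and $\pi_2$ are unitarily conjugate.
\end{Lemma}

\begin{proof}
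Embed $N$ in $M_2(M)$ by $\pi_1\oplus\pi_2$, and let $\Phi$ be the expectation onto the relative commutant. The matrix units $e_{11},e_{22}$ lie in this commutant. Hence $\Phi(Ae_{12})=A_0e_{12}$ and $\Phi(Be_{21})=B_0e_{21}$ for some $A_0,B_0\in M$, and $\Phi(BAe_{22})=e_{22}$.

Both $Ae_{12}$ and $Be_{21}$ commute with the image of $T$, so Theorem~\ref{T:mult} gives $B_0A_0=1$. Since $M$ is finite, $A_0$ is invertible. It satisfies $\pi_1(a)A_0=A_0\pi_2(a)$ for all $a\in N$, and so does the unitary in its polar decomposition.
\end{proof}

\begin{Theorem}\label{T:similar}
Let $T$ be a rigid generator of $N$. Two embeddings $\pi_1,\pi_2$ of $N$ into a tracial algebra are unitarily conjugate if and only if $\pi_1(T)$ and $\pi_2(T)$ are similar.
\end{Theorem}

\begin{proof}
If $\pi_1(T)=x\pi_2(T)x^{-1}$, apply Lemma~\ref{L:conj} with $A=x$ and $B=x^{-1}$. The other direction is clear.
\end{proof}

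\section{Subalgebras meeting the similarity orbit}

We now locate a copy of $N$ inside any subalgebra which contains an operator similar to a rigid generator. As in the work of Christensen \cite{Ch} and Popa \cite{Po06}, we do so by finding a finite projection in a basic construction which commutes with $N$.

For a von Neumann subalgebra $Q\subseteq M$, let $e_Q$ be the Jones projection and let $\Tr$ be the canonical semifinite trace on $\cM=\langle M,e_Q\rangle$. Recall that
\[
e_Q\cM e_Q=Qe_Q,\qquad \{e_Q\}'\cap M=Q,\qquad \Tr(ae_Qb)=\tau(ab)\quad(a,b\in M).
\]

\begin{Theorem}\label{T:descent}
Let $T$ be a rigid generator of $N$ and let $M\supseteq N$ be tracial. Suppose that a von Neumann subalgebra $Q\subseteq M$ contains $xTx^{-1}$ for some invertible $x\in M$. Then $yNy^*\subseteq Q$ for some unitary $y\in M$.
\end{Theorem}

\begin{proof}
Put $S=xTx^{-1}$ and $\xi=x^{-1}e_Qx$. Then $\xi$ is a trace class idempotent in $\cM$ which commutes with $T$. It is a bounded vector in the $N$-bimodule $L^2(\cM,\Tr)$, with constant $\|x\|\|x^{-1}\|$. Put $q=\Pi\xi$. The description of $\Pi$ by convex hulls shows that $q\in N'\cap\cM$.

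Let $c\in N'\cap\cM$. The vector $\eta=(\xi c)^*$ is bounded, commutes with $T^*$, and satisfies $\Pi\eta=(qc)^*$. By \eqref{E:rigid},
\begin{equation}\label{E:xiq}
\Tr(\xi c)=\Tr(\xi^2c)=\Tr(q^2c).
\end{equation}
If $c$ also lies in $L^2(\cM)$, then $\Tr(\xi c)=\Tr(qc)$ by the definition of $\Pi$. Taking $c=(q^2-q)^*$, we obtain $q^2=q$.

Let $p\in N'\cap\cM$ be the range projection of $q$, so that $qp=p$ and $pq=q$. For every central projection $z\in\cM$, \eqref{E:xiq} gives
\[
\Tr(pz)=\Tr(qz)=\Tr(\xi z)=\Tr(e_Qz)<\infty.
\]
By the comparison theorem, there is $V\in\cM$ with $V^*V=e_Q$ and $VV^*=p$. The formula $\psi(r)e_Q=V^*rV$ defines an embedding $\psi:N\to Q$, and $rV=V\psi(r)$ for $r\in N$.

It remains to show that $\psi$ is conjugate to the inclusion of $N$ in $M$. Define $a,b\in Q$ by
\[
ae_Q=e_QxV,\qquad be_Q=V^*x^{-1}e_Q.
\]
Since $S$ commutes with $e_Q$, we have $Sa=a\psi(T)$ and $\psi(T)b=bS$. We also have $bae_Q=V^*\xi V$.

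Let $d\in\psi(N)'\cap Q$. Then $VdV^*\in N'\cap\cM$. Using \eqref{E:xiq} and $qV=V$, we get
\[
\tau(bad)=\Tr(\xi VdV^*)=\Tr(qVdV^*)=\Tr(VdV^*)=\tau(d).
\]
The equality $\tau(bad)=\tau(d)$ extends to all $d\in\psi(N)'\cap M$, because neither side changes when $d$ is replaced by $E_Q(d)\in\psi(N)'\cap Q$. Thus $E_{\psi(N)'\cap M}(ba)=1$. Now apply Lemma~\ref{L:conj} to the inclusion and $\psi$, with $A=x^{-1}a$ and $B=bx$.
\end{proof}

Taking $M=N$ gives the following.

\begin{Corollary}\label{C:generates}
If $T$ is a rigid generator of $N$, then $W^*(xTx^{-1})=N$ for every invertible $x\in N$.
\end{Corollary}

\section{Rigidity of $uf(v)$ and $u+v$}

Let $m$ be the normalized Haar measure on $\T$. A \emph{rotation pair} of irrational angle $\theta$ is a pair of unitaries $(u,v)$ in a tracial algebra with $vu=\alpha uv$, where $\alpha=e^{2\pi i\theta}$. Such a pair satisfies $\tau(u^jv^k)=0$ for $(j,k)\ne(0,0)$. Hence it generates a copy of $R$, and $v$ has distribution $m$. For $g\in L^\infty(\T)$ we have $g(v)u=ug(\alpha v)$.

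\begin{Definition}
A nonnegative function $f\in C(\T)$ is \emph{admissible} if its zero set $Y$ is nonempty, $m(Y)=0$, and $\beta Y=Y$ holds only for $\beta=1$.
\end{Definition}

Every nonnegative continuous function with exactly one zero is admissible. This covers $u+v$. Indeed, put $w=u^*v$ and $U=u(1+w)|1+w|^{-1}$. Then $(U,w)$ is a rotation pair of angle $\theta$ which generates $W^*(u,v)$, and
\begin{equation}\label{E:polar}
u+v=U|1+w|.
\end{equation}

For $i=1,2$, let $(u_i,v_i)$ be a rotation pair with multiplier $\alpha_i$, and put $R_i=W^*(u_i,v_i)$. Let $f_i$ be admissible with zero set $Y_i$, and put $T_i=u_if_i(v_i)$. Let $\cH$ be an $R_1$-$R_2$-bimodule. Denote by $E$ the joint spectral measure on $\T^2$ of left multiplication by $v_1$ and right multiplication by $v_2$. Define
\[
W\zeta=u_1^*\zeta u_2,\qquad \phi(z_1,z_2)=(\alpha_1z_1,\alpha_2z_2),\qquad r(z_1,z_2)=\frac{f_1(z_1)}{f_2(z_2)}.
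\]
Then $W$ is unitary and
\begin{equation}\label{E:cov}
W^*E(D)W=E(\phi D)
\end{equation}
for Borel sets $D\subseteq\T^2$. Since the actions are normal and $m(Y_i)=0$, the function $r$ is finite and positive $E$-almost everywhere. We let it act on $\cH$ by the functional calculus of $E$.

The equation $T_1\xi=\xi T_2$ says that $f_1(v_1)\xi=(W\xi)f_2(v_2)$. The equation $T_1^*\eta=\eta T_2^*$ says that $f_1(v_1)W\eta=\eta f_2(v_2)$. So these two equations give, respectively,
\begin{equation}\label{E:conformal}
W\xi=r\xi\qquad\text{and}\qquad W\eta=r^{-1}\eta.
\end{equation}

\begin{Proposition}\label{P:support}
Let $\xi,\eta\in\cH$ be bounded vectors with $T_1\xi=\xi T_2$ and $T_1^*\eta=\eta T_2^*$. Then the complex measure $\nu=\langle E(\cdot)\xi,\eta\rangle$ is $\phi$-invariant. If $\nu\ne0$, there are $\epsilon\in\{1,-1\}$ and $\beta\in\T$ such that
\[
\alpha_2=\alpha_1^{\epsilon},\qquad Y_2=\{\beta z^\epsilon:z\in Y_1\},\qquad
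\operatorname{supp}\nu\subseteq\{(z,\beta z^\epsilon):z\in\T\}.
\]
\end{Proposition}

\begin{proof}
By \eqref{E:cov} and \eqref{E:conformal},
\[
\nu(\phi D)=\langle E(D)W\xi,W\eta\rangle=\nu(D).
\]
Thus $\sigma=|\nu|$ is invariant under the closed subgroup $H\subseteq\T^2$ generated by $(\alpha_1,\alpha_2)$. This subgroup projects onto both circles.

Let $C$ be a bound for $\xi$ and $\eta$. It is also a bound for $W\xi$ and $W\eta$. The measure $\langle E(\cdot)\xi,W\eta\rangle$ has total variation $r^{-1}\sigma$. Hence, for each Borel set $B\subseteq\T$,
\[
\int_{B\times\T}r^{-1}\,d\sigma\le\|1_B(v_1)\xi\|\,\|1_B(v_1)W\eta\|\le C^2m(B).
\]
It follows that, for every Borel function $g\ge0$ on $\T$,
\begin{equation}\label{E:germ}
\int_{\T^2}g(z_1)f_2(z_2)\,d\sigma\le C^2\int_\T gf_1\,dm.
\end{equation}

We want to evaluate this inequality at a zero of $f_1$, and invariance allows us to do so. Put $K=\{k\in\T:(1,k)\in H\}$. There is a continuous homomorphism $\kappa:\T\to\T/K$ with $\kappa(h_1)=h_2K$ for $(h_1,h_2)\in H$. Let $\tilde f_2\in C(\T/K)$ be the average of $f_2$ over $K$. Averaging over $H$ shows that the left side of \eqref{E:germ} equals $\int gF\,dm$, where
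\[
F(t)=\int_{\T^2}\tilde f_2\big(z_2\,\kappa(t\bar z_1)\big)\,d\sigma(z_1,z_2).
\]
The function $F$ is continuous, so $F\le C^2f_1$ everywhere.

Suppose that $(a,b)\in\operatorname{supp}\sigma$ and $a\in Y_1$. Then $F(a)=0$. The integrand defining $F(a)$ is continuous and nonnegative, so it vanishes at $(a,b)$. Hence $\tilde f_2(bK)=0$, and so $b\in Y_2$. We can argue in the same way with the measure $\langle E(\cdot)W\xi,\eta\rangle$ and the second coordinate. Therefore
\begin{equation}\label{E:zeros}
z_1\in Y_1\iff z_2\in Y_2\qquad\text{for all }(z_1,z_2)\in\operatorname{supp}\sigma.
\end{equation}

Now assume that $\nu\ne0$. The support of $\sigma$ is a nonempty union of cosets of $H$, and each coset projects onto both circles. Given $b\in Y_2$, choose $a$ with $(a,b)\in\operatorname{supp}\sigma$. For $k\in K$ we also have $(a,kb)\in\operatorname{supp}\sigma$, so $kb\in Y_2$ by \eqref{E:zeros}. Thus $K$ preserves $Y_2$, and admissibility gives $K=\{1\}$. By symmetry, both projections of $H$ onto $\T$ are isomorphisms.

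Hence $H=\{(z,z^\epsilon):z\in\T\}$ with $\epsilon=\pm1$. Every coset in the support has the form $\{(z,\beta z^\epsilon):z\in\T\}$, and \eqref{E:zeros} gives $Y_2=\{\beta z^\epsilon:z\in Y_1\}$. By admissibility, only one $\beta$ has this property.
\end{proof}

Let $\Delta$ be the diagonal of $\T^2$. In an $R$-bimodule, the range of $E(\Delta)$ consists of the vectors which commute with $v$.

\begin{Lemma}\label{L:diag}
Let $f$ be admissible and $T=uf(v)$. If a vector $\xi$ in an $R$-bimodule commutes with $T$, then $E(\Delta)\xi=E(\Delta)(u^*\xi u)=\Pi\xi$.
\end{Lemma}

\begin{proof}
By \eqref{E:cov}, $E(\Delta)$ commutes with $W$. Since $r=1$ on $\Delta$, \eqref{E:conformal} gives
\[
WE(\Delta)\xi=E(\Delta)W\xi=E(\Delta)\xi.
\]
So $E(\Delta)\xi$ commutes with $u$ and $v$, and is central. The lemma follows because $\Pi\le E(\Delta)$.
\end{proof}

\begin{Theorem}\label{T:rigid}
If $f$ is admissible, then $uf(v)$ is a rigid generator of $R$. In particular, $u+v$ is a rigid generator of $R$.
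\end{Theorem}

\begin{proof}
Let $\xi,\eta$ be as in Definition~\ref{D:rigid}. Apply Proposition~\ref{P:support} with equal data on the two sides. If $\nu\ne0$, then $\epsilon=1$ because $\theta$ is irrational, and $\beta=1$ by admissibility. So in all cases $\nu$ is carried by $\Delta$. By Lemma~\ref{L:diag},
\[
\langle\xi,\eta\rangle=\nu(\Delta)=\langle\Pi\xi,\eta\rangle=\langle\Pi\xi,\Pi\eta\rangle.
\]
The last assertion follows from \eqref{E:polar}.
\end{proof}

\section{Classification of the operators $uf(v)$ up to similarity}

In the next theorem, no relation between the two rotation pairs is assumed.

\begin{Theorem}\label{T:class}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be rotation pairs in a tracial algebra $M$, of angles $\theta_1$ and $\theta_2$. Let $f_1,f_2$ be admissible. Then $T_1=u_1f_1(v_1)$ and $T_2=u_2f_2(v_2)$ are similar in $M$ if and only if there are a unitary $y\in M$, a sign $\epsilon$, a number $\beta\in\T$ and an invertible $h\in L^\infty(\T)$ such that
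\[
yu_2y^*=u_1,\qquad yv_2y^*=\beta v_1^{\epsilon},\qquad
f_2(\beta z^\epsilon)\,h(\alpha_1z)=f_1(z)\,h(z)\quad\text{a.e.}
\]
In this case $\theta_2=\pm\theta_1$ modulo $\Z$, and the $C^*$-algebras $C^*(T_1,v_1)$ and $C^*(T_2,v_2)$ are unitarily conjugate.
\end{Theorem}

\begin{proof}
If the conditions hold, then $h(v_1)y$ conjugates $T_2$ to $T_1$.

Conversely, let $T_1x=xT_2$ with $x$ invertible. Apply Proposition~\ref{P:support} to $\xi=x$ and $\eta=(x^{-1})^*$ in $L^2(M)$. Here $\nu(\T^2)=1$, so we obtain $\epsilon$ and $\beta$. Replace $v_1$ by $\beta v_1^\epsilon$, and change the variable in $f_1$ so that $T_1$ is unchanged. We may then assume that $\alpha_1=\alpha_2=\alpha$, that $Y_1=Y_2$, and that $\nu$ is carried by $\Delta$. Identify $\Delta$ with $\T$. Since $\nu$ is invariant and has mass $1$, it equals $m$.

On $\Delta$, the measure $\|E(\cdot)\xi\|^2$ has a density $k\le\|x\|^2$ with respect to $m$. For Borel sets $D\subseteq\Delta$,
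\[
m(D)^2=|\nu(D)|^2\le\|E(D)\xi\|^2\|E(D)\eta\|^2\le\|x^{-1}\|^2\,m(D)\int_Dk\,dm.
\]
So $k\ge\|x^{-1}\|^{-2}$, and $h=k^{1/2}$ is invertible in $L^\infty(\T)$. By \eqref{E:cov} and \eqref{E:conformal}, $k(\alpha z)=r(z,z)^2k(z)$ almost everywhere. This says that $f_2(z)h(\alpha z)=f_1(z)h(z)$. Consequently
\[
h(v_2)T_2h(v_2)^{-1}=u_2f_1(v_2).
\]
Thus $u_1f_1(v_1)$ and $u_2f_1(v_2)$ are similar, and Theorems~\ref{T:rigid} and~\ref{T:similar} provide $y$.

For the last assertion, note that $C^*(T_i,v_i)$ is generated by $v_i$ and the operators $u_ig(v_i)$ with $g\in C_0(\T\setminus Y_i)$.
\end{proof}

Hence the similarity class of $uf(v)$ determines the algebra $A_{\theta,f^2}\cong C^*(uf(v),v)$ of \cite{FJLX}.

\begin{Corollary}
If $u_1+v_1$ and $u_2+v_2$ are similar in $M$, then they are unitarily equivalent and $\theta_2=\pm\theta_1$ modulo $\Z$.
\end{Corollary}

\begin{proof}
Write $u_i+v_i=U_i|1+w_i|$ as in \eqref{E:polar}. Both zero sets are $\{-1\}$, so $\beta=1$ in the proof above. Since $|1+w_1^{\epsilon}|=|1+w_1|$, the unitary $y$ conjugates $u_2+v_2$ to $u_1+v_1$.
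\end{proof}

\section{The von Neumann algebra generated by $xuf(v)x^{-1}$}

Let $R=W^*(u,v)\subseteq M$ with $M$ tracial, let $f$ be admissible with zero set $Y$, and put $T=uf(v)$. Write $e_B=1_B(v)$, so that $Te_B=e_{\alpha B}T$. The set $Y\cup\alpha Y$ is closed and null. So we can fix disjoint closed arcs $I,J$ of equal positive length such that, with $K=I\cup J$, the function $f$ has no zero on $K\cup\bar\alpha K$.

\begin{Lemma}\label{L:perturb}
Let $b\in e_IMe_J$ with $\|b\|<1$, and put $x=(1+b+b^*)^{1/2}$. Then $W^*(xTx^{-1})=W^*(R,b)$.
\end{Lemma}

\begin{proof}
Since $\|b+b^*\|=\|b\|$, the operator $x$ is invertible. Put $S=xTx^{-1}$ and $Q=W^*(S)$. Clearly $Q\subseteq W^*(R,b)$.

Let $B$ be the complement of $K\cup\bar\alpha K$. The operator $x$ commutes with $e_K$ and is the identity on the range of $1-e_K$. Both $B$ and $\alpha B$ are disjoint from $K$, so
\[
Se_B=Te_B=e_{\alpha B}S.
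\]
Hence $S^*S$ commutes with $e_B$, and $S^*Se_B=f(v)^2e_B$. On the range of $1-e_B$, both $S$ and $T$ are bounded below by some $s>0$. With $g=\min(f,s)$, it follows that
\[
g(v)=\min(|S|,s)\in Q.
\]
This operator commutes with $x$, because $g$ is constant on $K$.

The Borel sets $F$ with $xe_Fx^{-1}\in Q$ form a $\sigma$-algebra $\mathcal F$, and $g$ is $\mathcal F$-measurable. Let $F\in\mathcal F$, and put $e=xe_Fx^{-1}$ and $e'=xe_{\alpha F}x^{-1}$. Then $e'S=Se\in Q$, so $(e'-E_Q(e'))S=0$. Since $S$ has dense range, $e'\in Q$. Thus $\alpha F\in\mathcal F$.

By weak continuity, the von Neumann algebra $L^\infty(\T,\mathcal F)$ is invariant under all rotations. It is therefore spanned by the characters it contains, and their exponents form a subgroup $d\Z$ with $d\ge0$. Every rotation $\beta$ with $\beta^d=1$ then preserves $g$, and hence $Y$. So $d=1$, and $xv^nx^{-1}\in Q$ for all $n$.

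It follows that
\[
x^{-1}(v^{-n}x^2v^n)x^{-1}=(xv^nx^{-1})^*(xv^nx^{-1})\in Q.
\]
The Ces\`aro means of $v^{-n}x^2v^n$ converge in $\|\cdot\|_2$ to $E_{\{v\}'\cap M}(x^2)$. This expectation is $1$, since $I\cap J=\emptyset$. Hence $x^{-2}\in Q$, so $x\in Q$, and therefore $v,T\in Q$. The polar decomposition of $T$ gives $u\in Q$. Finally $b=e_Ix^2e_J\in Q$.
\end{proof}

We use the following solution of the generator problem.

\begin{Theorem}[\cite{OA}]\label{T:gen}
Every von Neumann algebra with separable predual is generated by one operator, or equivalently by two self-adjoint operators.
\end{Theorem}

\begin{Proposition}\label{P:onto}
Let $P$ be a von Neumann algebra with separable predual and $R\subseteq P\subseteq M$. There are positive invertible $x\in P$, arbitrarily close to $1$ in norm, with $W^*(xTx^{-1})=P$.
\end{Proposition}

\begin{proof}
Let $a$ generate $e_JPe_J$, and let $w\in R$ be a partial isometry from $e_J$ to $e_I$. Put $b=twa$ with $t>0$ small. Then $W^*(R,b)$ contains $R$ and $e_JPe_J$. Since $R$ is a factor, these two algebras generate $P$. Now apply Lemma~\ref{L:perturb}, and note that $\|x-1\|\le t\|a\|$.
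\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uv}]
The operator is a rigid generator by Theorem~\ref{T:rigid}. Properties (1) and (2) follow from Theorems~\ref{T:similar} and~\ref{T:mult}. The inclusion $\subseteq$ in (3) is Theorem~\ref{T:descent}, and the rest of (3) follows from Proposition~\ref{P:onto}.
\end{proof}

\section{Rigid generators in arbitrary type ${\rm II}_1$ factors}

Let $N$ be a type ${\rm II}_1$ factor with separable predual, and write $N=M_5(N_0)$. Fix a rotation pair $(u,v)$ in $N_0$ and put $R=W^*(u,v)$. Fix also a $\|\cdot\|_2$-dense sequence $(b_l)$ in the unit ball of $N_0$.

We first construct a function $f$ with a very flat zero at $1$. Start with an open arc $J_1$ containing $1$. Given the arc $J_k$, make the following choices in order.

\begin{enumerate}
\item[(a)] Choose a continuous $\varphi_k:\T\to[0,1]$ which vanishes outside $J_k$ and equals $1$ near $1$. Choose a closed arc $I_k\subseteq\{\varphi_k=1\}\setminus\{1\}$ with $m(I_k)=1/d_k$ for an integer $d_k$. Put $p_k=1_{I_k}(v)$. Choose $w_{k,1},\dots,w_{k,d_k}\in R$ with
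\[
w_{k,s}^*w_{k,t}=\delta_{st}p_k,\qquad \sum_sw_{k,s}w_{k,s}^*=1.
\]

\item[(b)] By Theorem~\ref{T:gen}, choose self-adjoint contractions $a_k,a_k'$ which generate $p_kN_0p_k$. Consider the operators $\sum_{s,t}w_{k,s}g_{st}w_{k,t}^*$, where the $g_{st}$ are polynomials in $p_k,a_k,a_k'$. They form a weakly dense $*$-subalgebra of $N_0$. By Kaplansky's theorem, choose contractions $b_{l,k}$ in this subalgebra with $\|b_{l,k}-b_l\|_2\le1/k$ for $l\le k$.

\item[(c)] For a vector $\zeta=p_k\zeta p_k$ in an $N_0$-bimodule, put $\widehat\zeta=\sum_sw_{k,s}\zeta w_{k,s}^*$. Then $\|\widehat\zeta\|=\sqrt{d_k}\,\|\zeta\|$, and
\[
\Big[\sum_{s,t}w_{k,s}g_{st}w_{k,t}^*,\ \widehat\zeta\Big]=\sum_{s,t}w_{k,s}[g_{st},\zeta]w_{k,t}^*.
\]
By the Leibniz rule there is $L_k\ge\sqrt{d_k}$, independent of the bimodule and of $\zeta$, such that
\begin{equation}\label{E:Lip}
\|[b_{l,k},\widehat\zeta]\|\le L_k\max\big(\|[a_k,\zeta]\|,\|[a_k',\zeta]\|\big)\qquad(l\le k).
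\end{equation}
Put $\varepsilon_k=1/(2kL_k)$.

\item[(d)] Put $g_k=\sum_{j\le k}(\log\varepsilon_j)\varphi_j$ and $\ell_k=\int g_k\,dm$. By unique ergodicity, choose $n_k\ge k$ such that
\begin{equation}\label{E:avg}
\Big|\frac1{n_k}\sum_{j=0}^{n_k-1}g_k(\alpha^jz)-\ell_k\Big|\le\frac1k\qquad(z\in\T).
\end{equation}
Finally choose an open arc $J_{k+1}\subseteq J_k\setminus I_k$ containing $1$, with $m(J_{k+1})\le1/(kn_k)$.
\end{enumerate}

Put $f=\prod_k\varepsilon_k^{\varphi_k}$. The product is locally finite away from $1$, and for each $k$ we have $f\le2^{-k}$ near $1$. So $f$ is continuous and $1$ is its only zero. In particular $f$ is admissible. The arcs $I_k$ are disjoint, and $f\le\varepsilon_k$ on $I_k$.

Define elements of $N_0$ by
\[
T=uf(v),\qquad c=u\sum_kp_k,\qquad c'=u\sum_ka_k,\qquad c''=u\sum_ka_k'.
\]
Our generator of $N$ is
\begin{equation}\label{E:S}
S=\begin{pmatrix}
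T&0&c&c&c\\
0&2T&c&c'&c''\\
0&0&3T&0&0\\
0&0&0&4T&0\\
0&0&0&0&5T
\end{pmatrix}.
\end{equation}
The entries $c$ will identify the five diagonal entries of a vector commuting with $S$. The entries $c',c''$ will then force commutation with $N_0$. This is the familiar way of encoding a pair of operators in a representation of a quiver, used here only near the zero of $f$.

The first lemma separates the diagonal entries by their growth rates, in the spirit of \cite{HS}.

\begin{Lemma}\label{L:growth}
Let $\lambda,\mu>0$ be distinct. If a vector $\xi$ in an $R$-bimodule satisfies $\lambda T\xi=\mu\xi T$, then $\xi=0$.
\end{Lemma}

\begin{proof}
We have $T^n=u^nF_n(v)$, where $F_n(z)=\prod_{j=0}^{n-1}f(\alpha^jz)$. Hence
\begin{equation}\label{E:power}
\lambda^nF_n(v)\xi=\mu^n(u^{-n}\xi u^n)F_n(v).
\end{equation}
Take $n=n_k$. Let $G_k$ be the set of $z$ such that $\alpha^jz\notin J_{k+1}$ for $0\le j<n$. Then $m(G_k)\ge1-1/k$. By \eqref{E:avg},
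\[
e^{n(\ell_k-1/k)}\le F_n\le e^{n(\ell_k+1/k)}\quad\text{on }G_k.
\]
Put $q_k=1_{G_k}(v)$ and $q_k'=u^nq_ku^{-n}$. Compressing \eqref{E:power} by $q_k$ gives
\[
\|q_k\xi q_k\|\le\big(e^{2/k}\mu/\lambda\big)^{n_k}\|\xi\|,\qquad
\|q_k'\xi q_k'\|\le\big(e^{2/k}\lambda/\mu\big)^{n_k}\|\xi\|.
\]
Both left sides tend to $\|\xi\|$, and one of the right sides tends to $0$.
\end{proof}

Let $\cH$ be an $N$-bimodule, and let $e_{ij}$ be the matrix units of $N=M_5(N_0)$. We identify $\xi\in\cH$ with the matrix of vectors $\xi_{ij}=e_{1i}\xi e_{j1}$ in the $N_0$-bimodule $\cH_0=e_{11}\cH e_{11}$. The entries of a bounded vector are bounded. The central vectors of $\cH$ are the matrices $\operatorname{diag}(\zeta,\dots,\zeta)$ with $\zeta$ central for $N_0$.

\begin{Lemma}\label{L:triangular}
Suppose that $S\xi=\xi S$. Then $\xi_{ij}=0$ for $i>j$, each $\xi_{ii}$ commutes with $T$, and
\begin{equation}\label{E:corner}
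S_{ij}\xi_{jj}-\xi_{ii}S_{ij}=j\,\xi_{ij}T-i\,T\xi_{ij}\qquad(i\le2<j).
\end{equation}
\end{Lemma}

\begin{proof}
For $j\le2<i$, the $(i,j)$ entry of $S\xi=\xi S$ reads $i\,T\xi_{ij}=j\,\xi_{ij}T$. So these entries vanish by Lemma~\ref{L:growth}. The same equation then holds when $i,j\le2$ and when $i,j\ge3$. This gives the first two assertions. The remaining entries give \eqref{E:corner}.
\end{proof}

\begin{Lemma}\label{L:central}
Suppose that $\xi$ is bounded and $S\xi=\xi S$. Then the five vectors $\Pi_R\xi_{ii}$ are equal, and they are central for $N_0$.
\end{Lemma}

\begin{proof}
We may assume that $\|\xi\|\le1$. Put
\[
\zeta_{i,k}=p_ku^*\xi_{ii}up_k\quad(i=1,2),\qquad \zeta_{j,k}=p_k\xi_{jj}p_k\quad(j=3,4,5).
\]
Multiply \eqref{E:corner} by $p_ku^*$ on the left and by $p_k$ on the right. Since $\|p_ku^*T\|\le\varepsilon_k$ and $\|Tp_k\|\le\varepsilon_k$, the right side then has norm at most $7\varepsilon_k$. The four entries $c$ of \eqref{E:S} give
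\[
\|\zeta_{j,k}-\zeta_{1,k}\|\le7\varepsilon_k\quad(j=3,4,5),\qquad \|\zeta_{3,k}-\zeta_{2,k}\|\le7\varepsilon_k.
\]
The entries $c'$ and $c''$ give
\[
\|a_k\zeta_{4,k}-\zeta_{2,k}a_k\|\le7\varepsilon_k,\qquad \|a_k'\zeta_{5,k}-\zeta_{2,k}a_k'\|\le7\varepsilon_k.
\]
So the commutators of $\zeta_{1,k}$ with $a_k$ and $a_k'$ have norm at most $28\varepsilon_k$. By \eqref{E:Lip} and the choice of $\varepsilon_k$, as $k\to\infty$ we have
\begin{equation}\label{E:limits}
\|\widehat\zeta_{i,k}-\widehat\zeta_{1,k}\|\to0\quad(1\le i\le5),\qquad
\|[b_{l,k},\widehat\zeta_{1,k}]\|\to0\quad(l\ge1).
\end{equation}

If $C$ is a bound for $\xi_{33}$, then $\|\widehat\zeta_{3,k}\|\le\sqrt{d_k}\,C\|p_k\|_2=C$. Along a subsequence, the five sequences $\widehat\zeta_{i,k}$ therefore converge weakly to one vector $\zeta$. The contractions $b_{l,k}$ converge $*$-strongly to $b_l$ in both actions. Hence \eqref{E:limits} gives $b_l\zeta=\zeta b_l$ for all $l$. So $\zeta$ is central for $N_0$, and in particular for $R$.

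To identify $\zeta$, let $\omega\in\cH_0$ be central for $R$. Then $w_{k,s}^*\omega w_{k,s}=p_k\omega$, and this vector commutes with $v$. By Lemma~\ref{L:diag}, for every $i$,
\[
\langle\widehat\zeta_{i,k},\omega\rangle=d_k\langle\zeta_{i,k},p_k\omega\rangle=d_k\langle p_k\Pi_R\xi_{ii},\omega\rangle.
\]
The functional $a\mapsto\langle a\,\Pi_R\xi_{ii},\omega\rangle$ on $R$ is normal and tracial, so it is a multiple of $\tau$. Since $\tau(p_k)=1/d_k$, we obtain
\[
\langle\widehat\zeta_{i,k},\omega\rangle=\langle\Pi_R\xi_{ii},\omega\rangle.
\]
Passing to the limit gives $\zeta=\Pi_R\xi_{ii}$ for each $i$.
\end{proof}

\begin{Theorem}\label{T:general}
The operator $S$ in \eqref{E:S} is a rigid generator of $N$.
\end{Theorem}

\begin{proof}
Let $\xi,\eta$ be bounded vectors with $S\xi=\xi S$ and $S^*\eta=\eta S^*$. By Lemma~\ref{L:triangular}, $\xi$ is upper triangular and its diagonal entries commute with $T$. Applying that lemma in the conjugate bimodule shows that $\eta$ is lower triangular and that its diagonal entries commute with $T^*$.

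Let $\zeta$ be the common value in Lemma~\ref{L:central}, and put $\xi_0=\operatorname{diag}(\zeta,\dots,\zeta)$. Then $\xi_0$ is central and $\xi-\xi_0$ is orthogonal to every central vector. So $\xi_0=\Pi_N\xi$. By Theorem~\ref{T:rigid},
\[
\langle\xi,\eta\rangle=\sum_i\langle\xi_{ii},\eta_{ii}\rangle=\sum_i\langle\Pi_R\xi_{ii},\eta_{ii}\rangle=\langle\xi_0,\eta\rangle=\langle\Pi_N\xi,\Pi_N\eta\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use the operator $S$. By Theorem~\ref{T:general} and Sections~2 and~3, it generates $N$ and satisfies (1), (2) and the inclusion $\subseteq$ in (3).

Let $N\subseteq P\subseteq M$ be as in (3), and write $P=M_5(P_0)$ with $N_0\subseteq P_0$. By Proposition~\ref{P:onto}, there is a positive invertible $x_0\in P_0$, as close to $1$ as we wish, with $W^*(x_0Tx_0^{-1})=P_0$. Put
\[
x=\operatorname{diag}(x_0,\dots,x_0),\qquad Q=W^*(xSx^{-1})\subseteq P.
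\]
The vector $x^{-1}e_Qx\in L^2(\langle M,e_Q\rangle)$ commutes with $S$. By Lemma~\ref{L:triangular} it is upper triangular. Since $x$ is diagonal, $e_Q$ is upper triangular too. Being self-adjoint, $e_Q$ commutes with every $e_{ii}$, and so $e_{ii}\in Q$.

Compressing $xSx^{-1}$ by $e_{ii}$ shows that $P_0e_{ii}\subseteq Q$ for each $i$. Thus $x\in Q$, hence $S\in Q$, and hence $N\subseteq Q$. Therefore $Q=P$.
\end{proof}

\section{The Jones index along a similarity orbit}

The next corollary is immediate from (3), because every algebra between the two factors of an irreducible inclusion is a factor.

\begin{Corollary}\label{C:index}
Let $N\subseteq M$ be an irreducible inclusion of type ${\rm II}_1$ factors with separable preduals, and let $T$ be as in Theorem~\ref{T:main} or Theorem~\ref{T:uv}. Then
\[
\{[M:W^*(xTx^{-1})]:x\in M\text{ invertible}\}=\{[M:P]:N\subseteq P\subseteq M\}.
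\]
In particular, $[M:N]$ is the largest index which occurs in the similarity orbit of $T$.
\end{Corollary}

We now answer the question of \cite{FJLX}, which is the case $k=1$ of the following theorem.

\begin{Theorem}\label{T:question}
Let $R=W^*(u,v)$ with $\theta$ irrational, and let $k,n$ be positive integers. The algebras $W^*(x(u^k+v^n)x^{-1})$, with $x\in R$ invertible, are exactly the unitary conjugates of the subfactors
\[
R_\Lambda=W^*(u^av^b:(a,b)\in\Lambda),
\]
where $\Lambda$ is a subgroup with $k\Z\times n\Z\subseteq\Lambda\subseteq\Z^2$. Their indices are exactly the divisors of $kn$, and every divisor occurs with $x$ arbitrarily close to $1$.
\end{Theorem}

\begin{proof}
The pair $(u^k,v^n)$ is a rotation pair of angle $kn\theta$. So Theorem~\ref{T:uv} applies to $u^k+v^n$ and the inclusion $W^*(u^k,v^n)\subseteq R$.

Let $P$ be an intermediate von Neumann algebra. It is invariant under $\operatorname{Ad}u^k$ and $\operatorname{Ad}v^n$. These generate a dense subgroup of the torus of automorphisms $u\mapsto su$, $v\mapsto tv$, where $s,t\in\T$. Hence $P$ is spanned by the monomials it contains, and so $P=R_\Lambda$ for some $\Lambda$.

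Monomials representing the cosets of $\Lambda$ form an orthonormal basis of $R$ over $R_\Lambda$. Thus $[R:R_\Lambda]=[\Z^2:\Lambda]$. Finally, an abelian group of order $kn$ has a subgroup of every index dividing $kn$.
\end{proof}

Theorem~\ref{T:gen} is not needed here. Each corner of $R_\Lambda$ is isomorphic to $R$, and $R$ is generated by $u+v$.

\begin{Remark}
The operators in $R$ with the same $*$-distribution as $u+v$ are the operators $\pi(u+v)$, where $\pi$ is an endomorphism of $R$. By Theorem~\ref{T:uv}, their similarity classes correspond bijectively to the unitary conjugacy classes of endomorphisms. The strongly irreducible classes correspond to the irreducible endomorphisms.

Every finite index subfactor of $R$ is isomorphic to $R$. So, by Corollary~\ref{C:index}, the finite values of the similarity invariant
\[
X\longmapsto\max_x\,[R:W^*(xXx^{-1})]
\]
on the strongly irreducible copies $X$ of $u+v$ are exactly the finite indices of irreducible subfactors of $R$. By \cite{Half}, every real number at least $16$ is such a value.
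\end{Remark}

\begin{Remark}
Among the operators $u+\lambda v$ with $\lambda>0$, only $u+v$ is a rigid generator of $R$. Indeed, for $\lambda\ne1$ the operator $T=u+\lambda v$ is invertible and has trace $0$. So \eqref{E:rigid} fails for $\xi=T$ and $\eta=(T^{-1})^*$ in $L^2(R)$.

For almost every $\theta$, the similarity orbit even contains a unitary. To see this, let $\lambda<1$ and suppose that $\sum_{j\ge1}\lambda^j/|1-\alpha^j|<\infty$. The continuous function
\[
h(z)=\exp\sum_{j\ge1}\frac{(-1)^{j+1}\lambda^jz^j}{j(1-\alpha^j)}
\]
satisfies $h(z)=(1+\lambda z)h(\alpha z)$. With $w=u^*v$ we get $h(w)(u+\lambda v)h(w)^{-1}=u$. Thus rigidity occurs at exactly the value of $\lambda$ for which, by \cite{FJLX}, the spectrum of $u+\lambda v$ is a disc rather than a circle.
\end{Remark}

\end{document}
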